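\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\pf}{\rightharpoonup}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}_1}
\newcommand{\N}{\mathbb{N}}
\newcommand{\co}[1]{\mathsf{#1}}
\newcommand{\nm}[1]{\ulcorner #1\urcorner}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\down}{{\downarrow}}
\newcommand{\lam}{\lambda^\ast}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\foe}{FOE}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\tg}{tag}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\tl}{tl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Functionals of arbitrary finite order\\ on partial combinatory algebras}
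\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\textsc{abstract}}

\begin{footnotesize}
Zoethout showed how to adjoin a third-order functional to a chain-complete partial combinatory algebra, in such a way that every chain-continuous decidable morphism computing the functional has a largest factorization through the extension. We adjoin functionals of every finite order, and we assume neither chain-completeness nor chain-continuity. A maximal factorization always exists, and up to order three it is the largest one. From order four onwards we prove that no construction can guarantee a largest factorization. For discrete algebras we obtain a strict universal property in all orders, by considering factorizations that respect the representers of lower-order functionals. Over the natural numbers, the resulting notion of computability relative to a total functional is that of Kleene's S1--S9.
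\end{footnotesize}

\section{Introduction}

Kleene's schemes S1--S9 \cite{kleene} explain how to compute with natural numbers relative to a functional of any finite type. One would like to have such a notion over an arbitrary \emph{partial combinatory algebra} (PCA) $A$, and to characterize it by a universal property. That is, one asks for an extension $A\to A[\Phi]$ in which a given functional $\Phi$ is computable, and through which all other such extensions factor.

This was achieved for partial functions by van Oosten \cite{Af}, and for second-order functionals by Faber and van Oosten \cite{type2}. In both cases the factorization is unique up to isomorphism. To our knowledge, the strongest result beyond this is due to Zoethout (\cite{Z}, Theorem 7.3), who builds on the PCA of partial functions from \cite{PCAfunctions}. For a chain-complete PCA $A$ and a third-order $\Phi$, he constructs a computationally dense total morphism $A\to A[\Phi]$ that makes $\Phi$ computable. Every decidable, chain-continuous morphism that makes $\Phi$ computable has a \emph{largest} factorization through it. He also explains why his method is unlikely to reach order four.

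Our main result, Theorem \ref{thm:main}, treats all finite orders and has no hypothesis about chains. For $\Phi$ of order $n\geq3$ it provides a factorization that is maximal among all factorizations, and largest among those that are \emph{$(n-3)$-full}. Fullness means that no representers of low-order functionals are missed, and $0$-fullness is automatic. So for $n=3$ we obtain Zoethout's theorem without its two chain conditions. For $n\geq4$ some restriction is necessary: the literal analogue of his theorem is false, however $A[\Phi]$ is chosen (Theorem \ref{thm:four}). For discrete $A$, fullness also yields an `if and only if' universal property with unique factorizations (Corollary \ref{cor:univ}). Finally, we show that over the natural numbers this theory recovers Kleene's computability in all types (Theorem \ref{thm:kleene}), as was shown for type 2 in \cite{type2}.

One convention of \cite{Z} has to be relaxed. There, all PCAs from Section 4 onwards are assumed not to be semitrivial. Our $A[\Phi]$ meets this requirement whenever $A$ is chain-complete. For other $A$ it may fail, and Example \ref{ex:semi} shows that this is unavoidable already in order two.

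The obstacle in \cite{Z} is that, after an oracle has been added, a representer of a function can no longer be converted into the function itself. We avoid it by defining application \emph{semantically}. The elements of $A[\Phi]$ are many-valued functionals, and the result of an application records everything that one fixed program achieves in all models of $\Phi$ at once. Every conversion that works uniformly in the models is then available in $A[\Phi]$. Using sets of properties as elements is in the spirit of filter models \cite{BCD}. The codings in Lemma \ref{lem:coding} are standard in higher-type computability \cite{HOC}, and the term models of Section \ref{sec:term} use the inductive technique of Kleene \cite{kleene}, Platek \cite{platek} and Feferman \cite{feferman}. The comparison of factorizations in Theorem \ref{thm:main}(ii) adapts an argument from \cite{Z}, Theorem 5.4.

The paper is organized as follows. Section \ref{sec:prelim} fixes notation and introduces fullness. In Section \ref{sec:Q} we construct $A[\Phi]$, and in Section \ref{sec:term} we build auxiliary models which show that it does not collapse. Section \ref{sec:main} contains the main theorem and its consequences, and Section \ref{sec:limits} contains the counterexamples.

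\section{Functionals and their representers}\label{sec:prelim}

We work in the setting of \cite{Z}, Sections 2 and 3. For possibly undefined expressions, $e'\preceq e$ means that if $e$ is defined, then so is $e'$, and $e'\leq e$. A partial map $F$ between posets is \emph{monotone} if $x'\leq x$ implies $F(x')\preceq F(x)$. Such maps form a poset $[X\pf Y]$, in which $F'\leq F$ iff $F'(x)\preceq F(x)$ for all $x$.

A \emph{PCA} is a poset $B$ with a monotone partial application map and a \emph{filter} $B^\#$, i.e., an upwards closed subset that is closed under application. The filter must contain elements $\co k,\co s$ such that $\co kab\leq a$, $\co sab$ is defined, and $\co sabc\preceq ac(bc)$. We use abstraction $\lam$, pairing $\co p,\co p_0,\co p_1$, the identity $\co i=\co{skk}$, booleans $\top=\co k$ and $\bot=\co{ki}$, numerals $\bar\jmath$, strong case distinction and recursion. These are given by terms in $\co k$ and $\co s$ that do not depend on $B$. A PCA is \emph{discrete} if its order is, \emph{absolute} if $B^\#=B$, and \emph{semitrivial} if $\top$ and $\bot$ have a common lower bound. A poset is \emph{chain-complete} if every non-empty chain has a greatest lower bound. Kleene's first model is denoted by $\K$.

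Let $DB$ be the set of downsets of $B$. We write $bX\subseteq Y$ if $bx$ is defined and lies in $Y$ for all $x\in X$, and likewise for several arguments. For maps $\rho,\rho'\colon J\to DB$, we write $\rho\leq\rho'$ if some $r\in B^\#$ satisfies $r\rho(j)\subseteq\rho'(j)$ for all $j$. Such an $r$ \emph{realizes} the inequality, and $\simeq$ means inequality in both directions.

A \emph{morphism} (partial applicative morphism) $g\colon A\pf B$ is a map $A\to DB$ with three properties. First, $g(a)$ meets $B^\#$ for $a\in A^\#$. Second, there is a \emph{tracker} $t\in B^\#$, with $t\,g(a)\,g(a')\subseteq g(aa')$ whenever $aa'$ is defined. Third, there is a $u\in B^\#$ with $u\,g(a)\subseteq g(a')$ whenever $a\leq a'$. The set $\{a\mid g(a)\neq\emptyset\}$ is a filter containing $A^\#$; if it is all of $A$, then $g$ is \emph{total}. For $h\colon B\pf B'$ we put $h\rho(j)=\bigcup_{b\in\rho(j)}h(b)$. This operation respects $\leq$ in both arguments and defines the composition of morphisms. Every morphism is isomorphic to an order-preserving one (\cite{Z}, Lemma 3.6), and we assume throughout that morphisms preserve the order.

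We call $g$ \emph{decidable} if some $d\in B^\#$ satisfies $d\,g(\top)\subseteq\down\top$ and $d\,g(\bot)\subseteq\down\bot$. We call it \emph{computationally dense} (c.d.) if there is a $\nu\in B^\#$ such that for each $b\in B^\#$, some $a\in A^\#$ satisfies $\nu\,g(a)\subseteq\down b$. Every c.d.\ morphism is decidable (\cite{Z}, Proposition 3.12). Every decidable $g\colon\K\pf B$ is isomorphic to $j\mapsto\down\bar\jmath$: both codings of the numbers admit zero, successor, predecessor and a zero test, so recursion translates each into the other.

From now on, $A$ is a PCA that is not semitrivial. Other PCAs are arbitrary unless we say otherwise.

\begin{defn}\label{defn:rep}
Put $\B_0A=A$ and $\B_{k+1}A=[\B_kA\pf A]$. The elements of $\B_kA$ are the \emph{functionals of order $k$}. For $g\colon A\pf B$, define $R^g_k\colon\B_kA\to DB$ by $R^g_0=g$ and
\[
R^g_{k+1}(F)=\{b\in B\mid b\,R^g_k(G)\subseteq g(F(G))\text{ for all }G\in\dom F\}.
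\]
The elements of $R^g_k(F)$ \emph{represent} $F$ w.r.t.\ $g$. We call $F$ \emph{representable} w.r.t.\ $g$ if it has a representer, and \emph{effectively representable} if it has one in $B^\#$.
\end{defn}

For $k\leq3$ these are the notions of \cite{Z}. Each $R^g_k$ preserves the order, and by induction $g\simeq g'$ implies $R^g_k\simeq R^{g'}_k$.

\begin{ex}\label{ex:total}
A \emph{hierarchy} over $A$ is a sequence of posets $X_k$ such that $X_0=A$ and $X_{k+1}$ is a downset of $[X_k\pf A]$. Definition \ref{defn:rep} makes sense for any hierarchy. Besides the $\B_kA$, we need the \emph{total hierarchy} over $\K$, in which $X_{k+1}=\N^{X_k}$.

A total functional $F$ of type $k$ determines an element $F^\circ\in\B_k\K$. We put $j^\circ=j$ for numbers, and $F^\circ(G')=F(G)$ whenever $G'\leq G^\circ$. This is well defined because, by induction, distinct $G_1,G_2$ give $G_1^\circ,G_2^\circ$ without a common lower bound. By induction again, $F$ and $F^\circ$ have the same representers w.r.t.\ every $g$. We therefore identify them.
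\end{ex}

\begin{defn}
Let $\iota\colon A\pf C$ and $g\colon A\pf B$. A \emph{factorization} of $g$ through $\iota$ is a morphism $h\colon C\pf B$ with $h\iota\simeq g$. It is \emph{$k$-full} if $R^g_l\leq hR^\iota_l$ for all $l\leq k$.
\end{defn}

Every factorization is $0$-full. Effective representability of second-order functionals need not survive composition with a morphism (\cite{Z}, Example 6.14), but fullness repairs this.

\begin{lem}\label{lem:transfer}
If $h$ is a $k$-full factorization of $g$ through $\iota$, then $hR^\iota_{k+1}\leq R^g_{k+1}$. In particular, a functional of order $k+1$ that is effectively representable w.r.t.\ $\iota$ is also effectively representable w.r.t.\ $g$.
\end{lem}
\begin{proof}
Let $t$ track $h$, and let $r$ and $r'$ realize $R^g_k\leq hR^\iota_k$ and $h\iota\leq g$. Take $c\in R^\iota_{k+1}(F)$, $x\in h(c)$, $G\in\dom F$ and $y\in R^g_k(G)$. Then $ry\in h(z)$ for some $z\in R^\iota_k(G)$. Since $cz\in\iota(F(G))$, we get $r'(tx(ry))\in g(F(G))$. So $\lam xy.r'(tx(ry))$ is the required realizer.
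\end{proof}

\section{The PCA of functionals}\label{sec:Q}

In this section we fix $n\geq1$, a functional $\Phi\in\B_nA$, and an integer $m\geq\max(1,n-2)$.

\begin{defn}
A \emph{frame} $M$ consists of a PCA $B$, a decidable morphism $g\colon A\pf B$, and seven elements of $B^\#$: the combinators $\co k,\co s$ of $B$, a tracker $\co t$ and a decider $\co d$ for $g$, elements $\co k^\dagger\in g(\co k)$ and $\co s^\dagger\in g(\co s)$, and an element $\co f\in R^g_n(\Phi)$. A \emph{program} is a closed term built by application from seven symbols that name these elements.
\end{defn}

Thus $g$ underlies a frame iff it is decidable and $\Phi$ is effectively representable w.r.t.\ $g$. Frames form a proper class, but we only quantify over them. In each frame, the value of a program lies in $B^\#$ if it is defined. Abstraction, case distinction and recursion are syntactic constructions, so we may use them in writing programs.

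Suppose that $a\in A$ is the value of a closed term in $\co k$ and $\co s$. Replacing $\co k$, $\co s$ and each application $xy$ by $\co k^\dagger$, $\co s^\dagger$ and $\co txy$ gives a program $a^\dagger$ whose value always lies in $g(a)$. In this way programs can imitate pairing and projections in $A$. Using $\co d$, they can also branch on the booleans and numerals of $A$.

\begin{lem}\label{lem:int}
There is a program $I$, and for each program $P$ the value $\#P\in A^\#$ of a closed term in $\co k,\co s$, such that in every frame $Ib\preceq P$ for all $b\in g(\#P)$.
\end{lem}
\begin{proof}
Code the $j$th symbol by $\co p\top\bar\jmath$, and put $\#(P_0P_1)=\co p\bot(\co p(\#P_0)(\#P_1))$. Define $I$ by recursion. On input $b$, it branches on the first component of the code. In the first case it determines $j$ and returns the $j$th symbol. In the second case it extracts $b_i\in g(\#P_i)$ and returns $Ib_0(Ib_1)$. The claim follows by induction on $P$.
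\end{proof}

Call a monotone partial map $\B_{k_1}A\times\dots\times\B_{k_r}A\pf\B_lA$ \emph{uniform} if a single program, in every frame, sends representers of any tuple in the domain to a representer of the value.

\begin{lem}\label{lem:coding}
For every $k$, there are uniform maps
\begin{gather*}
\up\colon\B_kA\to\B_{k+1}A,\qquad \dn\colon\B_{k+1}A\pf\B_kA,\\
\tg\colon A\times\B_kA\to\B_kA,\qquad \hd\colon\B_kA\pf A,\qquad \tl\colon\B_kA\pf\B_kA,
\end{gather*}
such that $\dn(\up F)\leq F$, $\hd(\tg(a,F))\leq a$ and $\tl(\tg(a,F))\leq F$.
\end{lem}
\begin{proof}
Projections, evaluation maps, application in $A$ and constants given by terms in $\co k,\co s$ are uniform. Uniform maps are closed under composition and under case distinction on booleans. They are also closed under currying: if $P$ works for $f(\vec F,G)\in A$, then $\lam\vec xy.P\vec xy$ works for $\vec F\mapsto f(\vec F,-)$. Hence all the maps below are uniform.

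For $k=0$, let $\up a$ be constant with value $a$, let $\dn\alpha\simeq\alpha(\co i)$, and let $\tg,\hd,\tl$ be given by $\co p,\co p_0,\co p_1$. Given the maps for $k$, define those for $k+1$ by $\up F=F\circ\dn$, $\dn F=F\circ\up$, and
\[
\tg(a,F)(G)\simeq\begin{cases}a&\text{if }\hd G\leq\top,\\ F(\tl G)&\text{if }\hd G\leq\bot,\end{cases}
\qquad
\begin{aligned}\hd F&\simeq F(\tg(\top,\ast)),\\ (\tl F)(G)&\simeq F(\tg(\bot,G)).\end{aligned}
\]
Here $\ast$ is $\co i$ if $k=0$, and the empty functional otherwise. The two cases are exclusive because $A$ is not semitrivial. The inequalities for $k+1$ follow from those for $k$ and the monotonicity of $F$.
\end{proof}

These maps do not depend on $\Phi$, and every decidable $g$ underlies a frame for the empty functional. So for all decidable $g$:
\begin{equation}\label{eq:up}
F\text{ is (effectively) representable w.r.t.\ }g\text{ iff }\up F\text{ is.}
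\end{equation}

\begin{defn}
Let $Q$ be the set of all subsets of $\B_{m-1}A\times A$, ordered by \emph{reverse} inclusion. For $c\in Q$ and a frame $M$, put
\[
h_M(c)=\{b\in B\mid b\,R^g_{m-1}(G)\subseteq g(a)\text{ for all }(G,a)\in c\}.
\]
For a program $P$ and $r\geq0$, we write $P\colon c_1,\dots,c_r\vdash c$ if $P\,h_M(c_1)\cdots h_M(c_r)\subseteq h_M(c)$ in every frame $M$.
\end{defn}

The map $h_M\colon Q\to DB$ preserves the order. We regard $\B_mA$ as a subposet of $Q$ by identifying $F$ with $\{(G,a)\mid F(G)\leq a\}$, so that $h_M(F)=R^g_m(F)$. For $F\in\B_kA$ with $k\leq m$, put $\nm F=\up^{m-k}F\in Q$. Lemma \ref{lem:coding} provides programs $\co{in}_k$ and $\co{out}_k$ such that, for all such $F$ and in all frames,
\begin{equation}\label{eq:inout}
\co{in}_k\,R^g_k(F)\subseteq h_M(\nm F)\quad\text{and}\quad\co{out}_k\,h_M(\nm F)\subseteq R^g_k(F).
\end{equation}
Next, put
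\[
c\oplus c'=\{(\tg(\top,G),a)\mid(G,a)\in c\}\cup\{(\tg(\bot,G),a)\mid(G,a)\in c'\}.
\]
Writing $\co{tag},\co{hd},\co{tl}$ for programs that witness uniformity, define
\begin{gather*}
\co{pair}=\lam xx'y.\,\co{if}\ \co d(\co{hd}\,y)\ \co{then}\ x(\co{tl}\,y)\ \co{else}\ x'(\co{tl}\,y),\\
\co{left}=\lam xy.x(\co{tag}\,\top^\dagger y),\qquad\co{right}=\lam xy.x(\co{tag}\,\bot^\dagger y).
\end{gather*}
Then $\co{pair}\colon c,c'\vdash c\oplus c'$, $\ \co{left}\colon c\oplus c'\vdash c$ and $\co{right}\colon c\oplus c'\vdash c'$.

To apply $c$, we read its left half as a program and its right half as a parameter.

\begin{defn}
Let $\co{app}=\lam xx'y.\,I(\co{out}_0(\co{left}\,x))(\co{right}\,x)\,x'\,y$. For $c,c'\in Q$, define
\[
c\cdot c'=\{(G,a)\mid\co{app}\,h_M(c)\,h_M(c')\,R^g_{m-1}(G)\subseteq g(a)\text{ in every frame }M\}.
\]
Let $Q^\#$ consist of those $c$ such that $P\colon\nm a\vdash c$ for some program $P$ and some $a\in A^\#$.
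\end{defn}

Since $\co{app}\,b\,b'$ is always defined, $cc'$ is the least element of $Q$ with $\co{app}\colon c,c'\vdash cc'$. Application is total and monotone. The following lemma says that everything which programs can do in all frames can be done inside $Q$.

\begin{lem}\label{lem:complete}
For every program $P$ and every $r\geq1$, there are $e\in Q^\#$ and a program $E$ with $E\colon{}\vdash e$, such that $P\colon c_1,\dots,c_r\vdash c$ implies $ec_1\cdots c_r\leq c$.
\end{lem}
\begin{proof}
For a program $P$ and $c_0\in Q$, put $\Lambda(P,c_0)=\nm{\#P}\oplus c_0$. The program $\co{pair}(\co{in}_0(\#P)^\dagger)$ witnesses $c_0\vdash\Lambda(P,c_0)$. Moreover,
\begin{equation}\label{eq:smn}
P\colon c_0,c'\vdash c\quad\text{implies}\quad\Lambda(P,c_0)\,c'\leq c.
\end{equation}
Indeed, take $b\in h_M(\Lambda(P,c_0))$ and $b'\in h_M(c')$. Then $\co{out}_0(\co{left}\,b)\in g(\#P)$, and $b_0=\co{right}\,b$ lies in $h_M(c_0)$. By Lemma \ref{lem:int}, $\co{app}\,b\,b'y\preceq Pb_0b'y$ for all $y$. As $Pb_0b'\in h_M(c)$, it follows that $\co{app}\,b\,b'\in h_M(c)$. This proves \eqref{eq:smn}.

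We now use induction on $r$. For $r=1$, take $e=\Lambda(\lam xy.Py,\emptyset)$. A program $E$ exists because $\co k\in h_M(\emptyset)$, and then $\co kE$ shows that $e\in Q^\#$.

For $r+1$, write $\bigoplus\vec c=c_1\oplus(\dots\oplus c_r)$. Using $\co{left}$ and $\co{right}$, form a program $P'$ such that $P\colon\vec c,c'\vdash c$ implies $P'\colon\bigoplus\vec c,c'\vdash c$. Using $\co{pair}$, form a program $P''$ such that $P''\colon\vec c\vdash\Lambda(P',\bigoplus\vec c)$ for all $\vec c$. The element $e$ that the induction hypothesis provides for $P''$ satisfies $e\vec c\leq\Lambda(P',\bigoplus\vec c)$, and \eqref{eq:smn} finishes the proof.
\end{proof}

\begin{defn}
Let $A[\Phi]_m$ be the filter of $Q$ generated by $Q^\#\cup\B_mA$, with $(A[\Phi]_m)^\#=Q^\#$. Define $\iota\colon A\to D(A[\Phi]_m)$ by $\iota(a)=\down\nm a$.
\end{defn}

\begin{prop}\label{prop:pca}
$A[\Phi]_m$ is a PCA with total application, and $\iota$ is a total c.d.\ morphism. For every frame $M$, the restriction of $h_M$ to $A[\Phi]_m$ is a factorization of $g$ through $\iota$.
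\end{prop}
\begin{proof}
The set $Q^\#$ is upwards closed and contains $\nm a$ for $a\in A^\#$. Suppose that $P_i\colon\nm{a_i}\vdash c_i$ with $a_i\in A^\#$, for $i=0,1$. From an element of $h_M(\nm{\co pa_0a_1})$, a program can extract elements of the $h_M(\nm{a_i})$, apply the $P_i$ to them, and apply $\co{app}$ to the results. Hence $c_0c_1\in Q^\#$, and $Q^\#$ is a filter. The two combinators are obtained by applying Lemma \ref{lem:complete} to
\[
\co k\colon c,c'\vdash c\quad\text{and}\quad\lam xyz.\co{app}(\co{app}\,x\,z)(\co{app}\,y\,z)\colon c,c',c''\vdash cc''(c'c'').
\]

The map $\iota$ preserves the order and has non-empty values. Lemma \ref{lem:complete} gives a tracker, because $\lam xy.\co{in}_0(\co t(\co{out}_0x)(\co{out}_0y))$ witnesses $\nm a,\nm{a'}\vdash\nm{aa'}$ whenever $aa'$ is defined. For density, let $N$ be the program that, given an element of $h_M(\nm{\co p(\#P)a})$, extracts $b\in g(\#P)$ and $b'\in h_M(\nm a)$ and returns $Ibb'$. If $P\colon\nm a\vdash c$, then $N\colon\nm{\co p(\#P)a}\vdash c$. So the element $\nu$ associated with $N$ by Lemma \ref{lem:complete} satisfies:
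\begin{equation}\label{eq:cd}
\text{for every }c\in Q^\#\text{ there is an }r\in A^\#\text{ with }\nu\nm r\leq c.
\end{equation}

Finally, $h_M$ preserves the order and is tracked by $\co{app}$. If $P\colon\nm a\vdash c$ with $a\in A^\#$, then $P(\co{in}_0b)\in h_M(c)\cap B^\#$ for any $b\in g(a)\cap B^\#$. So $h_M$ is a morphism. Since $h_M\iota(a)=h_M(\nm a)$, we have $h_M\iota\simeq g$ by \eqref{eq:inout}.
\end{proof}

We can now translate between functionals and their representers w.r.t.\ $\iota$.

\begin{prop}\label{prop:translate}
\begin{itemize}
\item[\textup{(a)}] For $k\leq m+1$, there is a program $W_k$ such that $W_k\,h_M(c)\subseteq R^g_k(F)$ for all frames $M$, all $F\in\B_kA$ and all $c\in R^\iota_k(F)$.
\item[\textup{(b)}] For $k\leq m$, there are $e_k\in Q^\#$ and a program $E_k$ with $E_k\colon{}\vdash e_k$, such that $e_k\nm F\in R^\iota_k(F)$ for all $F\in\B_kA$.
\end{itemize}
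\end{prop}
\begin{proof}
We prove both statements by a simultaneous induction. For $k=0$, take $W_0=\co{out}_0$, and apply Lemma \ref{lem:complete} to the program $\co i$.

Assume (b) for $k$. It gives
\begin{equation}\label{eq:full}
\co{app}\,E_k(\co{in}_ky)\in h_M(e_k\nm G)\quad\text{for all }G\in\B_kA\text{ and }y\in R^g_k(G).
\end{equation}
If $c\in R^\iota_{k+1}(F)$ and $G\in\dom F$, then $c(e_k\nm G)\leq\nm{F(G)}$. So (a) holds for $k+1$ with
\[
W_{k+1}=\lam xy.\co{out}_0\big(\co{app}\,x\,(\co{app}\,E_k(\co{in}_ky))\big).
\]

Assume (a) for $k<m$. For $F\in\B_{k+1}A$, $G\in\dom F$ and $z\in R^\iota_k(G)$, we have
\[
\lam xy.\co{in}_0(\co{out}_{k+1}\,x\,(W_ky))\colon\ \nm F,z\vdash\nm{F(G)}.
\]
Lemma \ref{lem:complete} gives an $e_{k+1}$ with $e_{k+1}\nm Fz\leq\nm{F(G)}$ for all such $F,G,z$. This is (b) for $k+1$.
\end{proof}

\section{Term models}\label{sec:term}

If frames were scarce, the construction above would be degenerate. In this section we exhibit a frame in which all functionals are representable.

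Let $A$ be chain-complete, let $(X_k)$ be a hierarchy over $A$, and let $\Phi\in X_n$. Let $T$ be the set of finite expressions generated by
\[
u,v\ ::=\ \ul F\ \mid\ K\ \mid\ K(u)\ \mid\ S\ \mid\ S(u)\ \mid\ S(u,v)\ \mid\ D,
\]
where $\ul F$ is a \emph{constant}, labelled by an order $k\geq0$ and an element $F\in X_k$. Put $u\leq v$ if $u$ and $v$ have the same shape, including the orders of their constants, and each constant of $u$ lies below the corresponding constant of $v$.

If $Y$ is chain-complete, then so is $[X\pf Y]$: take the union of the domains and pointwise meets. Downsets and finite products of chain-complete posets are chain-complete as well. Hence all the $X_k$, the poset $T$, and $[T\times T\pf T]$ are chain-complete.

Given $\mu\in[T\times T\pf T]$, put $v^{(0)}=a$ if $v=\ul a$ with $a\in A$, and leave $v^{(0)}$ undefined otherwise. Let $v^{(k+1)}\in[X_k\pf A]$ be the map $H\mapsto\mu(v,\ul H)^{(0)}$. We define a new operation $\Gamma\mu$, written as a dot, by
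\begin{gather}
\begin{gathered}
K\cdot u=K(u),\qquad K(u)\cdot v=u,\qquad S\cdot u=S(u),\qquad S(u)\cdot v=S(u,v),\\
S(u,v)\cdot w\simeq\mu(\mu(u,w),\mu(v,w)),
\end{gathered}\label{eq:KS}\\
\ul a\cdot\ul{a'}\simeq\ul{aa'},\qquad
D\cdot\ul a=\begin{cases}K&\text{if }a\leq\top,\\K(S(K,K))&\text{if }a\leq\bot,\end{cases}\notag\\
\ul F\cdot v=\ul{F(v^{(k)})}\quad\text{if }F\in X_{k+1}\text{ and }v^{(k)}\in\dom F.\notag
\end{gather}
In all other cases it is undefined. Each clause is monotone in its arguments and in $\mu$. For the last clause, this uses that $v^{(k)}$ is monotone in $v$ and $\mu$, and that $X_k$ is a downset.

So $\Gamma$ is an order-preserving map on $[T\times T\pf T]$. Start with the empty map, apply $\Gamma$ at successor ordinals, and take meets at limits. The resulting descending sequence of \emph{stages} stabilizes at a fixpoint, which we take as the application of $T$. Let $T^\#$ be the filter generated by $K,S,D,\ul\Phi$ and the $\ul a$ with $a\in A^\#$.

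\begin{prop}\label{prop:term}
$T$ is a PCA that is not semitrivial, and $g_T(a)=\down\ul a$ defines a total decidable morphism. For all $k$ and $F\in X_k$, the constant $\ul F$ represents $F$ w.r.t.\ $g_T$. In particular, $\Phi$ is effectively representable w.r.t.\ $g_T$.
\end{prop}
\begin{proof}
By \eqref{eq:KS}, $K$ and $S$ are combinators. The booleans are $K$ and $K(S(K,K))$, which have different shapes. The map $g_T$ is tracked by $\co i$, and $D$ is a decider.

For the remaining claim we use induction on $k$, the cases $k\leq1$ being immediate. Let $F\in X_{k+2}$, and let $v$ represent $G\in\dom F$. For $H\in\dom G$, the constant $\ul H$ represents $H$, so $v\ul H\leq\ul{G(H)}$. This means that $v^{(k+1)}\leq G$, and therefore $\ul Fv\leq\ul{F(G)}$.
\end{proof}

For the total hierarchy over $\K$, the PCA $T$ is discrete. By induction on stages, every constant of positive order in $uv$ already occurs in $u$ or $v$. So in this case $\ul\Phi$ is the only constant of positive order that occurs in elements of $T^\#$, and $T^\#$ is countable.

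\section{Adjoining a functional}\label{sec:main}

\begin{thm}\label{thm:main}
Let $A$ be a PCA that is not semitrivial, let $\Phi\in\B_nA$ with $n\geq1$, and let $m\geq\max(1,n-2)$. The total c.d.\ morphism $\iota\colon A\to A[\Phi]_m$ has the following properties.
\begin{itemize}
\item[\textup{(i)}] $\Phi$ is effectively representable w.r.t.\ $\iota$.
\item[\textup{(ii)}] Let $g\colon A\pf B$ be decidable, and let $\Phi$ be effectively representable w.r.t.\ $g$. Then $g$ has an $m$-full factorization $h$ through $\iota$. It is the largest $(m-1)$-full factorization, and it is maximal among all factorizations. In particular, for $n\leq3$ and $m=1$ it is the largest factorization.
\item[\textup{(iii)}] If $A$ is chain-complete, then $A[\Phi]_m$ is not semitrivial.
\item[\textup{(iv)}] If $A$ is discrete, then $h$ is the only $m$-full factorization of $g$, up to isomorphism.
\end{itemize}
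\end{thm}
\begin{proof}
Write $C=A[\Phi]_m$.

\textbf{(i)} Since $n-1\leq m+1$, the program $W_{n-1}$ is available. For $F\in\dom\Phi$ and $z\in R^\iota_{n-1}(F)$, we have
\[
\lam y.\co{in}_0(\co f(W_{n-1}y))\colon\ z\vdash\nm{\Phi(F)}.
\]
Lemma \ref{lem:complete} turns this program into a representer of $\Phi$ in $C^\#$.

\textbf{(ii)} Extend $g$ to a frame $M$, and let $h=h_M$. This is a factorization by Proposition \ref{prop:pca}. It is $m$-full by \eqref{eq:full}, because $e_k\nm G\in R^\iota_k(G)$.

Whenever $c\in C$, $(G,a)\in c$ and $z\in R^\iota_{m-1}(G)$, we have
\[
\lam xy.\co{in}_0(x(W_{m-1}y))\colon\ c,z\vdash\nm a.
\]
So there is an $e\in C^\#$ with $ecz\in\iota(a)$ for all such data. Now let $h'$ be an $(m-1)$-full factorization, with tracker $t'$. Choose $q\in h'(e)\cap B^\#$, and let $r$ and $r'$ realize $R^g_{m-1}\leq h'R^\iota_{m-1}$ and $h'\iota\leq g$. Take $x\in h'(c)$, $(G,a)\in c$ and $y\in R^g_{m-1}(G)$. Then $ry\in h'(z)$ for some $z\in R^\iota_{m-1}(G)$, so $t'(t'qx)(ry)\in h'(ecz)\subseteq h'\iota(a)$. Hence $\lam xy.r'(t'(t'qx)(ry))$ realizes $h'\leq h$.

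Finally, a factorization $h'\geq h$ is $m$-full because $h$ is. So $h'\leq h$, and $h$ is maximal.

\textbf{(iii)} Apply Proposition \ref{prop:term} to the hierarchy $(\B_kA)$. This gives a frame, which we also call $T$. The elements on which $h_T$ is non-empty form a filter containing $Q^\#$ and $\B_mA$, so $h_T$ is total on $C$. If $c\in C$ lies below $\nm a$ and $\nm{a'}$, and $b\in h_T(c)$, then $\co{out}_0b\in g_T(a)\cap g_T(a')$. Therefore:
\begin{equation}\label{eq:disjoint}
\text{if }\iota(a)\cap\iota(a')\neq\emptyset,\text{ then }a\text{ and }a'\text{ have a common lower bound in }A.
\end{equation}
If $c$ were below both booleans of $C$, then $c\nm\top\nm\bot$ would lie in $\iota(\top)\cap\iota(\bot)$. By \eqref{eq:disjoint}, this is impossible.

\textbf{(iv)} We first show that every $c\in C$ is equivalent to a functional. Choose $b\in h_T(c)$. Suppose that $(G_1,a_1),(G_2,a_2)\in c$ and $G\leq G_1,G_2$. Then $b\,\ul G\in g_T(a_1)\cap g_T(a_2)$, so $a_1=a_2$ by discreteness. We may therefore define $F_c\in\B_mA$ by putting $F_c(G)=a$ iff $G\leq G'$ for some $(G',a)\in c$. Since $R^g_{m-1}$ preserves the order, $h_M(c)=R^g_m(F_c)$ in every frame.

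It follows that $W_m\colon z\vdash c$ for all $c\in C$ and $z\in R^\iota_m(F_c)$. By Lemma \ref{lem:complete}, the map $c\mapsto R^\iota_m(F_c)$ is $\leq$ the map $c\mapsto\down c$. If $h'$ is an $m$-full factorization, then, as maps of $c$,
\[
h(c)=R^g_m(F_c)\ \leq\ h'R^\iota_m(F_c)\ \leq\ h'(c).
\]
The opposite inequality holds by (ii).
\end{proof}

Taking $m$ one step higher, we obtain a strict universal property. It is the higher-order counterpart of the one for $A[f]$ in \cite{Af}.

\begin{cor}\label{cor:univ}
Let $m\geq\max(1,n-1)$ and let $g\colon A\pf B$ be decidable. Then $\Phi$ is effectively representable w.r.t.\ $g$ if and only if $g$ has an $m$-full factorization through $\iota\colon A\to A[\Phi]_m$. If $A$ is discrete, this factorization is unique up to isomorphism.
\end{cor}
\begin{proof}
Combine Theorem \ref{thm:main} with Lemma \ref{lem:transfer}.
\end{proof}

Following \cite{Z}, let the \emph{first-order effect} $\foe(\Phi)$ be the set of those $\alpha\in\B_1A$ that are effectively representable w.r.t.\ every decidable morphism w.r.t.\ which $\Phi$ is. The next result extends \cite{Z}, Corollary 7.7, from order three to all orders.

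\begin{cor}
If $A$ is discrete and $\Phi\in\B_nA$, then $\foe(\Phi)=\foe(f)$ for some $f\in\B_1A$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:main} and Lemma \ref{lem:transfer}, $\foe(\Phi)$ consists of the functions that are effectively representable w.r.t.\ $\iota$. With $\nu$ as in \eqref{eq:cd}, put $f(x)=a$ iff $\nu\nm{\co p_0x}\nm{\co p_1x}\leq\nm a$. This is single-valued by \eqref{eq:disjoint}. It is effectively representable w.r.t.\ $\iota$, so $f\in\foe(\Phi)$ and hence $\foe(f)\subseteq\foe(\Phi)$. Conversely, let $c\in Q^\#$ represent $\alpha$, and choose $r\in A^\#$ with $\nu\nm r\leq c$. Then $\alpha(a)=f(\co pra)$ for all $a\in\dom\alpha$, so $\alpha\in\foe(f)$.
\end{proof}

Over $\K$ we can say exactly what is computed. We write $\{e\}(\vec F)$ for Kleene's computations by the schemes S1--S9 (see \cite{kleene}, or \cite{HOC}).

\begin{thm}\label{thm:kleene}
Let $\Phi$ be a total functional of type $n\geq1$ over $\N$. Let $\Psi$ be a total functional of type $k\geq1$, or a partial function $\N\pf\N$ (in which case $k=1$). The following are equivalent:
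\begin{itemize}
\item[\textup{(a)}] there is an index $e$ with $\{e\}(G,\Phi)=\Psi(G)$ for all $G\in\dom\Psi$;
\item[\textup{(b)}] $\Psi$ is effectively representable w.r.t.\ every decidable $g\colon\K\pf B$ w.r.t.\ which $\Phi$ is.
\end{itemize}
For $m\geq\max(1,n-2,k-1)$, they are also equivalent to:
\begin{itemize}
\item[\textup{(c)}] $\Psi$ is effectively representable w.r.t.\ $\iota\colon\K\to\K[\Phi]_m$.
\end{itemize}
\end{thm}
\begin{proof}
The equivalence of (b) and (c) follows from Theorem \ref{thm:main} and Lemma \ref{lem:transfer}.

(a)$\Rightarrow$(b). We may assume that $g(j)=\down\bar\jmath$. An index records its scheme, the types of its arguments and its subindices. By recursion in $B$, define $U\in B^\#$ so that $U\bar e[\vec b]$ follows the scheme of $e$ on a coded list $[\vec b]$. The schemes S1--S6 and S9 involve only operations on numerals and lists and recursive calls, and S7 is application in $B$. For S8, which reads $\{e\}(F,\vec F)\simeq F(\lambda G.\{e'\}(F,G,\vec F))$, we require
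\[
U\bar e[b,\vec b]\preceq b\big(\lam y.U\overline{e'}[b,y,\vec b]\big).
\]
We claim that if $\{e\}(\vec F)=j$ and $\vec b$ represents $\vec F$, then $U\bar e[\vec b]\leq\bar\jmath$. This follows by induction on Kleene's computations. In the case S8, the induction hypothesis says exactly that the argument passed to $b$ represents $\lambda G.\{e'\}(F,G,\vec F)$. Substituting an effective representer of $\Phi$ gives one of $\Psi$.

(b)$\Rightarrow$(a). Let $T$ be the term model for the total hierarchy and $\Phi$. Each element of $T$ can be written as $p[\vec F]$. Here $\vec F$ is a list of functionals, and the number $p$ codes an expression whose constants of positive order are replaced by positions in that list. For each list of types $\sigma$, we construct an index $e_\sigma$ with the following property for all $\vec F$ of types $\sigma$:
\[
\text{if }p[\vec F]\cdot q[\vec F]=w\text{ in }T,\text{ then }r=\{e_\sigma\}(p,q,\vec F)\text{ is defined and }r[\vec F]=w.
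\]
The computation inspects $p$ to select a clause of $\Gamma$, and uses S9 to run only that clause. The clauses for $K$, $S$, $D$ and numbers need only partial recursive operations on codes and calls to $e_\sigma$. If $p$ points to an $F_i$ of type $1$, we use S7. If it points to an $F_i$ of type $l\geq2$, we use S8 to apply $F_i$ to the map sending $H$ to the number coded by $\{e_{\sigma,l-2}\}(q,q',\vec F,H)$. Here $q'$ points to the new argument $H$, or codes the constant $\ul H$ if $l=2$.

The ordinary recursion theorem provides a recursive map $\sigma\mapsto e_\sigma$ that meets this description, the calls being made through S9. The displayed property follows by induction on the stage at which the application becomes defined, since every call concerns an earlier stage.

By (b), some element of $T^\#$ represents $\Psi$, and it has the form $p[\Phi]$. Then $p[\Phi]\cdot\ul G=\ul{\Psi(G)}$ for all $G\in\dom\Psi$. So the appropriate $e_\sigma$ computes $\Psi(G)$ from $G$ and $\Phi$.
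\end{proof}

\section{The limits of the factorization property}\label{sec:limits}

We now show that several features of Theorem \ref{thm:main} are forced by the problem itself. The first two results concern $\K$, so the chain conditions of \cite{Z} hold trivially. As in \cite{Z}, they concern extensions that are not semitrivial.

We begin with order three, where the unique total factorizations of \cite{Af} and \cite{type2} cease to exist.

\begin{prop}
For every $n\geq3$, there is a $\Phi\in\B_n\K$ with the following property. Let $C$ be a PCA that is not semitrivial, and let $\iota\colon\K\to C$ be a decidable morphism w.r.t.\ which $\Phi$ is representable. Then $C$ is not absolute or some $g$ fails to factor, and in any case:
\begin{itemize}
\item[\textup{(i)}] there is a total decidable $g$ into an absolute PCA, w.r.t.\ which $\Phi$ is effectively representable, that has no total factorization through $\iota$;
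\item[\textup{(ii)}] if this $g$ has any factorization, then $C$ is not absolute, and $\iota$ has two non-isomorphic factorizations through itself.
\end{itemize}
\end{prop}
\begin{proof}
By \eqref{eq:up}, it suffices to treat $n=3$. Let $\alpha,\beta\colon\N\to\N$ be Turing incomparable. For $j=0,1$, put $\Phi(F)=j$ iff $F(\alpha)=F(\beta)=j$. Let $g_\alpha\colon\K\to\K^\alpha$ be the identity map into the PCA of computations with oracle $\alpha$, and define $g_\beta$ similarly. Then $\Phi$ is effectively representable w.r.t.\ $g_\alpha$, by evaluation at an index for $\alpha$, and likewise w.r.t.\ $g_\beta$.

We may assume that $\iota(j)=\down\bar\jmath$, and these sets are pairwise disjoint. Suppose that neither $\alpha$ nor $\beta$ is representable w.r.t.\ $\iota$. Then every element of $C$ represents both of the constant functionals $0$ and $1$ on the domain $\{\alpha,\beta\}$, which contradicts the representability of $\Phi$. So by symmetry we may assume that some $x\in C$ represents $\alpha$. Every factorization $h$ of $g=g_\beta$ has $h(x)=\emptyset$, for otherwise Lemma \ref{lem:transfer} would make $\alpha$ computable from $\beta$. This proves (i).

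If such an $h$ exists, then $x\notin C^\#$. Put $h_0(c)=\down c$ for $c\in C^\#$, and $h_0(c)=\emptyset$ otherwise. This is a morphism with $h_0\iota=\iota$. It is not total, so it is not isomorphic to the identity.
\end{proof}

In order four, largest factorizations disappear as well. The idea is that each single element of the extension can be simulated by one real, whereas a largest factorization would have to do this for all elements at once.

\begin{thm}\label{thm:four}
For every $n\geq4$, there are a $\Phi\in\B_n\K$ and a total decidable $g\colon\K\to T$, with $T$ not semitrivial and $\Phi$ effectively representable w.r.t.\ $g$, such that the following holds. If $C$ is not semitrivial and $\iota\colon\K\to C$ is a c.d.\ morphism w.r.t.\ which $\Phi$ is representable, then $g$ has no largest factorization through $\iota$.
\end{thm}
\begin{proof}
By \eqref{eq:up}, it suffices to treat $n=4$. Let $\Phi$ be Kleene's quantifier of type $4$: for total $\Psi$ of type $3$, the value $\Phi(\Psi)$ is $0$ if $\Psi$ is identically $0$, and $1$ otherwise. Let $g\colon\K\to T$ be the term model for the total hierarchy and $\Phi$. We may assume that both $g$ and $\iota$ are given by numerals. Recall that $T$ is discrete, that $T^\#$ is countable, and that every $\theta\in\N^\N$ has a representer $y_\theta\in T$. Suppose that $h$ is a largest factorization of $g$ through $\iota$.

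\emph{Step 1: all total functionals of types $1$ and $2$ are representable w.r.t.\ $\iota$.} If some $F$ of type $2$ had no representer, then $\co k\bar0$ would represent both the zero functional of type $3$ and the characteristic function of $\{F\}$. These have different values under $\Phi$, so $\bar0$ and $\bar1$ would have a common lower bound in $C$. This is impossible. For $\alpha\in\N^\N$, let $c$ represent $\beta\mapsto\alpha(\beta(0))$. Then $\lam y.c(\co ky)$ represents $\alpha$.

\emph{Step 2: there is a set $Y\subseteq T$ of size at most $2^{\aleph_0}$ that meets $h(x)$ for every $x\in C$.} Let $\nu\in C^\#$ witness density, so that every element of $C^\#$ lies above some $\nu\bar\jmath$. Consider finite binary trees $\tau$ whose leaves are natural numbers or a variable $v$, and identify them with their G\"odel numbers. Call $\tau$ \emph{closed} if $v$ does not occur in it. For $x\in C$, let $\tau[x]$ be the value, if any, obtained by reading a leaf $j$ as $\nu\bar\jmath$, the leaf $v$ as $x$, and branching as application.

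Define $\theta_x\in\N^\N$ by $\theta_x(\tau)=j$ if $\tau[x]\leq\bar\jmath$, and $\theta_x(\tau)=0$ if there is no such $j$. On closed trees, define a partial function $\theta$ by $\theta(\tau)=j$ iff $\tau[x]\leq\bar\jmath$; this does not depend on $x$. Closed trees can be evaluated by recursion in $C$, so $\theta$ is effectively representable w.r.t.\ $\iota$. By Lemma \ref{lem:transfer} applied to $h$, it has a representer $w\in T^\#$ w.r.t.\ $g$. Now put
\[
h_x(c)=\{\co p\bar\tau y\mid y\in T,\ \tau[x]\leq c,\text{ and }\tau\text{ is closed or }y=y_{\theta_x}\}.
\]
This map preserves the order, and $h_x(c)$ meets $T^\#$ for $c\in C^\#$ by the choice of $\nu$. A tracker sends $\co p\bar\tau y$ and $\co p\overline{\tau'}y'$ to $\co p\overline{(\tau\tau')}y''$, where $y''$ is $y'$ if $\tau$ is closed and $y$ otherwise. So $h_x$ is a morphism $C\pf T$.

To realize $h_x\iota\leq g$, send $\co p\bar\tau y$ to $w\bar\tau$ if $\tau$ is closed, and to $y\bar\tau$ otherwise. For $g\leq h_x\iota$, choose leaves whose values lie below $\bar0$ and below the successor combinator. From these, a closed tree with value $\leq\bar\jmath$ can be computed from $j$. Hence $h_x$ is a factorization of $g$.

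It follows that $h_x\leq h$. Since $\co p\bar vy_{\theta_x}\in h_x(x)$, we may take for $Y$ the set of all defined values $r(\co p\bar vy_\eta)$ with $r\in T^\#$ and $\eta\in\N^\N$.

\emph{Step 3.} Choose a representer $x_F\in C$ for each total $F$ of type $2$. There are more than $2^{\aleph_0}$ such $F$. By Step 2, there are therefore $F\neq F'$ and an element $b\in h(x_F)\cap h(x_{F'})$. Pick $\alpha$ with $F(\alpha)\neq F'(\alpha)$, a representer $z\in C$ of $\alpha$, and $b'\in h(z)$; the last exists by Step 2. If $t$ tracks $h$ and $r$ realizes $h\iota\leq g$, then $r(tbb')$ lies in both $g(F(\alpha))$ and $g(F'(\alpha))$. These sets are disjoint, a contradiction.
\end{proof}

For $n=4$, this shows that the requirement of $1$-fullness in Theorem \ref{thm:main}(ii) cannot be weakened to $0$-fullness. For $n>4$ it shows that some requirement is needed, but we do not know whether $n-3$ is the least level of fullness that suffices.

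Our last example shows that chain-completeness cannot be dropped from Theorem \ref{thm:main}(iii), for any construction.

\begin{ex}\label{ex:semi}
We construct a PCA $A$ that is not semitrivial, and an $F\in\B_2A$ that is representable w.r.t.\ a decidable $g\colon A\pf B$ only if $B$ is semitrivial.

Let $Z$ be the poset with elements $z$, $x_j$ and $z_j$ for $j\in\N$, whose only strict inequalities are $z<x_j$ and $z_j<x_j$. Put $\gamma(z)=0$ and $\gamma(x_j)=\gamma(z_j)=j$. Let $V=Z\times(\N\cup\{L,R\})$, and put $(x,i)\leq(x',i')$ iff $x\leq x'$ and one of the following holds:
\[
i=i';\qquad i,i'\in\N\text{ and }i\geq i';\qquad i\in\N,\ i'\in\{L,R\}\text{ and }i\geq\gamma(x).
\]
This is a partial order, because $\gamma$ preserves the order. Let $A$ consist of the expressions generated by $K,K(u),S,S(u),S(u,v)$ from atoms in the disjoint union $Z\sqcup V$, ordered as in Section \ref{sec:term}. Application is the least operation closed under the rules \eqref{eq:KS}. Evaluation never inspects atoms, so $A$ is an absolute PCA, and it is not semitrivial.

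Define $\alpha_L,\alpha_R\in\B_1A$, with domain $Z$, by $\alpha_L(x)=(x,L)$ and $\alpha_R(x)=(x,R)$. They have no common lower bound $\delta$. Indeed, we would have $\delta(z)=(z,i_0)$ for some $i_0\in\N$, and $\delta(z_j)$ would have first coordinate $z_j$. As $\delta(x_j)$ lies above both of these and below $(x_j,L)$ and $(x_j,R)$, it would be $(x_j,i)$ with $j\leq i\leq i_0$. This fails for large $j$.

For $\xi\in\B_1A$, write $\xi_l(a)\simeq\xi(\co p\bar la)$. We define $F(\xi)$ in two cases, and leave it undefined otherwise.
\begin{itemize}
\item Suppose that $\xi_0(\co i)=\top$ and $\xi_1(\co i)=x\in Z$. If $\xi_2(\co i)$ has the form $(x',i)$ with $i\in\N$, put $F(\xi)=(x,i+1)$. If not, put $F(\xi)=(x,0)$.
\item Suppose that $\xi_0(\co i)=\bot$. Put $F(\xi)=\top$ if $\xi_1\leq\alpha_L$, and $F(\xi)=\bot$ if $\xi_1\leq\alpha_R$.
\end{itemize}
Since $Z$ and $Z\times\N$ are downsets of $A$, we have $F\in\B_2A$.

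Let $\co f$ represent $F$ w.r.t.\ a decidable $g$. Using case distinction, form a term $\langle b_0,b_1,b_2\rangle$ that is always defined and that, on an element of $g(\co p\bar la)$, extracts an element of $g(a)$ and applies $b_l$ to it. By recursion, find $w\in B$ with
\[
wb\preceq\co f\langle\lam y.\top^\dagger,\ \lam y.b,\ \lam y.wb\rangle.
\]
Let $x\in Z$ and $b\in g(x)$. The argument of $\co f$ represents the two-point function with $\xi_0(\co i)=\top$ and $\xi_1(\co i)=x$, so $wb\in g((x,0))$. If $wb\in g((x,i))$, then the same argument also represents the extension of this function by $\xi_2(\co i)=(x,i)$, so $wb\in g((x,i+1))$. Thus $wb\in g((x,\gamma(x)))$, and $w$ represents both $\alpha_L$ and $\alpha_R$. It follows that $\co f\langle\lam y.\bot^\dagger,w,\co k\rangle$ lies in $g(\top)\cap g(\bot)$. Applying a decider shows that $B$ is semitrivial.
\end{ex}

\end{document}
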